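\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]

\title{Large deviations for quadratic functionals of Gauss-Markov chains with arbitrary drift and entropy production}
\author{Claude}
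\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large deviations of quasi-Toeplitz quadratic functionals of multivariate centered Gauss-Markov chains, with no assumption on the drift matrix. The principle that Zamparo and Semeraro proved for stable chains extends to spectral radius one. For explosive chains it can fail, even in weak form: we give a necessary and sufficient condition for it to hold on the extended real line, and we compute the rate function. The entropy production rate always meets this condition and obeys the Gallavotti-Cohen symmetry. We also prove a conjecture of Zamparo and Semeraro on stationary chains.
\end{abstract}

\section{Introduction}

Suppose that the first $N$ terms of a sequence $\{X_n\}_{n\ge1}$ of random vectors in $\Rl^d$ have a positive joint density $\pi_N$. The \textit{entropy production rate}
\[
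e_N:=\frac1N\ln\frac{\pi_N(X_1,\ldots,X_N)}{\pi_N(X_N,\ldots,X_1)}
\]
compares a trajectory with its time reversal. Its large fluctuations are the subject of the fluctuation theorem \cite{GC,LS}, according to which their rate function $\cI$ should obey the \textit{Gallavotti-Cohen symmetry} $\cI(-w)=\cI(w)+w$ for all $w\in\Rl$.

Let $\mathcal{Y}$ be either $\Rl$ or $\Rb:=[-\infty,+\infty]$. Real random variables $\omega_N$ satisfy a \textit{large deviation principle on $\mathcal{Y}$} with a lower semicontinuous \textit{rate function} $\cI:\mathcal{Y}\to[0,+\infty]$ if
\[
\liminf_{N\uparrow\infty}\frac1N\ln\prob[\omega_N\in\mathcal{G}]\ge-\inf_{\mathcal{G}}\cI
\qquad\text{and}\qquad
\limsup_{N\uparrow\infty}\frac1N\ln\prob[\omega_N\in\mathcal{F}]\le-\inf_{\mathcal{F}}\cI
\]
for all open $\mathcal{G}\subseteq\mathcal{Y}$ and closed $\mathcal{F}\subseteq\mathcal{Y}$. Compactness of level sets is not part of our definition. Both principles imply the \textit{weak} one, in which $\mathcal{Y}=\Rl$ and $\mathcal{F}$ is compact \cite{DZ}.

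We study the centered Gauss-Markov chain
\begin{equation}
X_{n+1}=SX_n+G_n,
\label{chain}
\end{equation}
where the $G_n$ are independent standard Gaussian vectors, and $X_1$ is independent of them and centered Gaussian with positive-definite covariance $\Sigma_o$. The \textit{drift matrix} $S\in\Rl^{d\times d}$ is arbitrary. Our observables are the quasi-Toeplitz quadratic functionals
\begin{equation}
W_N:=\frac12\ip{X_1}{LX_1}+\frac12\sum_{n=2}^{N-1}\ip{X_n}{UX_n}+\frac12\ip{X_N}{RX_N}+\sum_{n=2}^N\ip{X_n}{VX_{n-1}},
\label{W}
\end{equation}
with real matrices $L$, $U$, $R$, and $V$, the first three symmetric. Writing out $\pi_N$ shows that $Ne_N$ is the case $R=-L=\Sigma_o^{-1}+S^\top S-I$, $U=0$, and $V=S-S^\top$.

Large deviations of quadratic functionals were obtained for a scalar autoregression by Bryc and Smolenski \cite{BS}, and for stationary Gaussian processes by Bryc and Dembo \cite{BD} and by Bercu, Gamboa, and Rouault \cite{BGR}. The work closest to ours is that of Zamparo and Semeraro \cite{ZS}. For \textit{stable} chains, whose spectral radius $\rho(S)$ is smaller than 1, they proved that $W_N/N$ satisfies a large deviation principle on $\Rl$ with compact level sets, and they deduced the Gallavotti-Cohen symmetry for $e_N$. They left open the case $\rho(S)\ge1$, as well as a conjecture on stationary chains. In continuous time, entropy production and related functionals of stable linear diffusions are studied in \cite{JPS,BCX,dBT}, and Ge \cite{Ge} has recently treated the entropy production of ergodic diffusions under Lyapunov and moment conditions.

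The results that we know of without stability are one-dimensional. Bercu \cite{Bercu} analyzed the Yule-Walker estimator of a scalar autoregression with any drift. Bercu, Coutin, and Savy \cite{BCS} and Bercu and Richou \cite{BR} treated the maximum likelihood estimator of a non-ergodic Ornstein-Uhlenbeck process. Flat rate functions and the loss of exponential tightness already appear in these works.

Here we remove the stability hypothesis from \cite{ZS}. There are three obstacles. First, eigenvalues of $S$ on the unit circle can make the relevant Toeplitz symbol singular for every value of the tilting parameter. Second, eigenvalues outside the circle can make the asymptotic cumulant generating function jump at the origin, or be infinite everywhere else. Third, the two ends of the time interval may remain coupled as $N$ grows. The last phenomenon can destroy the large deviation principle as soon as $d\ge2$.

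Section \ref{sec:main} states our theorems, and Section \ref{sec:stat} answers the question on stationary chains. The general theorem is proved in Section \ref{sec:proof}. Section \ref{sec:drift} classifies the drift matrices, and Section \ref{sec:ep} deals with entropy production. Three auxiliary lemmas are proved in the appendices.

\subsection{Main results}
\label{sec:main}

We write $A\succ0$ and $A\succeq0$ for positive-definite and positive-semidefinite matrices, and $t_+:=\max\{t,0\}$. For $\lambda\in\Rl$ set
\begin{gather*}
A_\lambda:=\Sigma_o^{-1}+S^\top S-\lambda L,\qquad D_\lambda:=I+S^\top S-\lambda U,\qquad B_\lambda:=I-\lambda R,\\
E_\lambda:=-S-\lambda V,\qquad Z_\lambda:=\Sigma_o^{-1}-\lambda(L+V^\top S).
\end{gather*}
As in \cite{ZS}, the \textit{symbol} is $F_\lambda(\theta):=E_\lambda e^{-\ii\theta}+D_\lambda+E_\lambda^\top e^{\ii\theta}$. When $F_\lambda\succeq0$, meaning that $F_\lambda(\theta)\succeq0$ for all $\theta$, we put
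\[
\varphi(\lambda):=-\frac1{4\pi}\int_0^{2\pi}\ln\det F_\lambda(\theta)\,d\theta\in(-\infty,+\infty].
\]
The two ends of the time interval are described by the quadratic forms
\begin{align*}
\ell_\lambda(x)&:=\ip{x_1}{A_\lambda x_1}+\sum_{n\ge2}\ip{x_n}{D_\lambda x_n+2E_\lambda x_{n-1}},\\
r_\lambda(x)&:=\ip{x_0}{B_\lambda x_0}+\sum_{n\le-1}\ip{x_n}{D_\lambda x_n+2E_\lambda^\top x_{n+1}},
\end{align*}
defined on finitely supported sequences $\{x_n\}_{n\ge1}$ and $\{x_n\}_{n\le0}$ in $\Rl^d$, respectively. For a subspace $\cH\subseteq\Rl^d$ let
\begin{equation}
\Lambda(\cH):=\Big\{\lambda\in\Rl:\ r_\lambda\ge0\text{ and }\ell_\lambda(x)+\ip{2x_1+u}{Z_\lambda u}\ge0\text{ for all $x$ and all }u\in\cH\Big\}.
\label{Lambda}
\end{equation}
The constraints are affine in $\lambda$, and at $\lambda=0$ the forms are sums of squares. Hence $\Lambda(\cH)$ is a closed interval containing 0. We denote its endpoints, possibly infinite, by $\lambda_-\le0\le\lambda_+$. Section \ref{sec:QT} shows that $F_\lambda\succeq0$ on this interval, and reduces (\ref{Lambda}) to the positivity of two finite matrices.

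Next we describe how $W_N$ responds to the explosion of the chain. Let $\cE\subseteq\Rl^d$ be the spectral subspace of $S$ for the eigenvalues $\mu$ with $|\mu|>1$. Let $h_1\ge\cdots\ge h_p>0$ be the corresponding numbers $\ln|\mu|$, with multiplicity, and put $h:=h_1+\cdots+h_p$. Jensen's formula gives $\varphi(0)=-h$. Negative powers of $S$ always refer to its restriction to $\cE$. For $b,b'\in\cE$ define
\begin{gather*}
v_0(b):=(R+VS^{-1})b,\qquad v_n(b):=(VS^{-1}+U+V^\top S)S^nb\quad\text{for }n<0,\\
P(b,b'):=\sum_{n\le0}\ip{v_n(b)}{S^nb'},\qquad \cK:=\big\{b\in\cE:\ v_n(b)=0\text{ for all }n\le0\big\}.
\end{gather*}
The sequence $v(b)$ is the image of the backward orbit $\{S^nb\}_{n\le0}$ under the coefficient matrix of (\ref{W}), seen from the final time. In particular, $P$ is symmetric. The subspace $\cK$ consists of the explosive directions that the functional does not detect.

\begin{lemma}
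\label{lem:basis}
The space $\cE$ has a basis $b_1,\ldots,b_p$ with these properties:
\begin{enumerate}
\item $b_i$ lies in the spectral subspace of $S$ for the eigenvalues with $\ln|\mu|\ge h_i$;
\item $\cK$ is spanned by a subset of the basis;
\item each row of the matrix $P_{ij}:=P(b_i,b_j)$ has at most one non-zero entry.
\end{enumerate}
\end{lemma}

Appendix \ref{app:basis} constructs the basis by elimination. We use it to fill two lists, labeled $+$ and $-$:
\begin{itemize}
\item each $i$ with $P_{ii}\ne0$ contributes $2h_i$ to the list labeled by the sign of $P_{ii}$;
\item each pair $i<j$ with $P_{ij}\ne0$ contributes $h_i+h_j$ to both lists;
\item each $i$ with a zero row and $b_i\notin\cK$ contributes $h_i$ to both lists.
\end{itemize}
Order the lists as $\alpha_1^\pm\ge\alpha_2^\pm\ge\cdots$ and pad them with zeros. By Proposition \ref{prop:eig} below, they do not depend on the basis. Set
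\[
\gamma:=\min\{\alpha_1^+,\alpha_1^-\},\qquad \kappa_\pm:=\frac12\sum_{l\ge1}(\alpha_l^\mp-\gamma)_+,\qquad \kappa:=\gamma+\kappa_++\kappa_-.
\]
Our rate functions are given by
\begin{equation}
\cI_\cH(w):=\kappa-h+\sup_{\lambda\in\Lambda(\cH)}\{w\lambda-\varphi(\lambda)\}\quad\text{for }w\in\Rl,\qquad
\cI_\cH(\pm\infty):=\begin{cases}\kappa_\pm&\text{if }\lambda_\pm=0,\\+\infty&\text{otherwise.}\end{cases}
\label{rate}
\end{equation}
Finally, let $\cK_N:=S^{1-N}\cK$. These subspaces belong to a compact Grassmannian, in which convergence means convergence of the orthogonal projections.

\begin{theorem}
\label{main}
Let the drift matrix $S$ be arbitrary.
\begin{enumerate}
\item If $\cK_N\to\cH$ along a diverging sequence of times, then along this sequence $W_N/N$ satisfies a large deviation principle on $\Rb$ with rate function $\cI_\cH$.
\item If $\Lambda(\cH)$ is the same for all limit points $\cH$ of $\{\cK_N\}$, then this principle holds along all times. Otherwise $W_N/N$ does not satisfy even a weak large deviation principle.
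\item $W_N/N$ satisfies a large deviation principle on $\Rl$ if and only if $\cK=\cE$. The rate function is then the restriction of $\cI_\cE$ to $\Rl$, and its level sets are compact if and only if $\lambda_-<0<\lambda_+$.
\end{enumerate}
\end{theorem}

If $\rho(S)\le1$, then $\cK=\cE=\{0\}$ and $\kappa=h=0$. Thus, whatever the Jordan structure of $S$ on the unit circle, every functional (\ref{W}) satisfies a large deviation principle on $\Rl$ with rate function
\[
\cI(w)=\sup\big\{w\lambda-\varphi(\lambda):\ \ell_\lambda\ge0\text{ and }r_\lambda\ge0\big\}.
\]
For $\rho(S)<1$ this is the principle of \cite[Theorem 1.1]{ZS}. For $\rho(S)>1$ the condition in part 2 holds whenever $\cK$ is invariant under $S$. This covers the generic case in which $RS+V$ is invertible, since then $\cK=\{0\}$. The next theorem identifies the drift matrices that admit no exceptional functional.

\begin{theorem}
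\label{drift}
Fix $S$ and $\Sigma_o$. For all choices of $L$, $U$, $R$, and $V$, the sequence $W_N/N$ satisfies a large deviation principle
\begin{enumerate}
\item on $\Rl$ with compact level sets, if and only if $\rho(S)<1$;
\item on $\Rl$, if and only if $\rho(S)\le1$;
\item on $\Rb$, if and only if no two distinct eigenvalues of $S$ have the same modulus larger than 1.
\end{enumerate}
\end{theorem}

The following example exhibits a failure of the principle.

\begin{example}
Let $d=2$, $\Sigma_o=I$, and let $S$ be twice the rotation by an angle $\vartheta$. Take $W_N=(X_{N,1}^2-X_{1,1}^2)/2$, where $X_{n,1}$ is the first coordinate of $X_n$. Then $\cK$ is the second axis, $\varphi\equiv-h$, and $\kappa=\ln2$. Moreover, $r_\lambda\ge0$ exactly for $\lambda\le0$. Given $x_1$, the infimum of $\sum_{n\ge2}\|x_n-Sx_{n-1}\|^2$ over finitely supported sequences is $3\|x_1\|^2$. With $a=(a_1,a_2):=x_1+u$, the second constraint in (\ref{Lambda}) therefore reads
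\[
\|a\|^2+\lambda a_1^2+3\|a-u\|^2\ge0\qquad\text{for all }a\in\Rl^2\text{ and }u\in\cH.
\]
If the line $\cH$ has normal $(\cos t,\sin t)$, this gives $\lambda_-=-4/(4-3\cos^2t)$. For $\vartheta=\pi/2$ we obtain
\[
\frac1N\ln\prob[W_N\le-N]\longrightarrow\begin{cases}-\ln2-4&\text{along odd }N,\\-\ln2-1&\text{along even }N.\end{cases}
\]
If $\vartheta/\pi$ is irrational, a continuum of rate functions occurs along subsequences.
\end{example}

The constant $\kappa$ cannot always be recovered from the asymptotic cumulant generating function.

\begin{example}
Let $S=sI$ with $s>1$, and $W_N=\ip{X_N}{RX_N}/2$ with $R$ indefinite. Then $\cK_N=\ker R$, $\Lambda(\ker R)=\{0\}$, and $\alpha_1^\pm=2\ln s$. For each $\lambda\ne0$ the moment $\Ex[e^{\lambda W_N}]$ is eventually infinite. The rate function vanishes at $\pm\infty$ and equals $2\ln s$ on $\Rl$. For $d\ge3$ this is less than the cost $h=d\ln s$ of keeping $X_N$ bounded: it is cheaper to let $X_N$ explode near the null cone of $R$.
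\end{example}

For the entropy production rate the principle never fails.

\begin{theorem}
\label{ep}
For every $S$ and $\Sigma_o$, $e_N$ satisfies a large deviation principle on $\Rb$, and its rate function obeys $\cI(-w)=\cI(w)+w$ for all $w\in\Rl$. If $\rho(S)\ge1$, then $\cI$ does not depend on $\Sigma_o$:
\[
\cI(w)=\sup_{\lambda\in[-1,0]}\{w\lambda-\varphi(\lambda)\}\quad\text{for }w\in\Rl,\qquad\cI(+\infty)=0,\qquad\cI(-\infty)=+\infty.
\]
The infimum of $\cI$ over $\Rl$ is $h$, and the principle holds on $\Rl$ if and only if $\rho(S)\le1$.
\end{theorem}

For instance, a symmetric $S$ with $\rho(S)\ge1$ gives $\varphi\equiv-h$, so that $\cI(w)=h+(-w)_+$ on $\Rl$.

\subsection{Entropy production of a stationary chain}
\label{sec:stat}

When $F_\lambda(\theta)\succ0$ for all $\theta$, Zamparo and Semeraro encode the boundary terms in two matrices $\cL_\lambda$ and $\cR_\lambda$. We shall see in Section \ref{sec:QT} that these are characterized by
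\begin{equation}
\ip{a}{\cL_\lambda a}=\inf\{\ell_\lambda(x):x_1=a\},\qquad\ip{b}{\cR_\lambda b}=\inf\{r_\lambda(x):x_0=b\}.
\label{LR}
\end{equation}
They conjectured that both matrices are automatically positive-definite for the entropy production of a stationary chain, and proved it for normal $S$ \cite[Section 1.2]{ZS}. The conjecture is true in general.

\begin{proposition}
\label{stat}
Let $\rho(S)<1$, $\Sigma_o=\sum_{k\ge0}S^k(S^\top)^k$, and $W_N=Ne_N$. If $F_\lambda(\theta)\succ0$ for all $\theta$, then $\cL_\lambda\succ0$ and $\cR_\lambda\succ0$. Moreover, $\Lambda(\{0\})=\{\lambda:F_\lambda\succeq0\}$ and, with $1/0:=+\infty$,
\[
\lambda_+=-1-\lambda_-=\frac1{\varrho-1},\qquad\varrho:=\max_\theta\big\|(I-Se^{\ii\theta})(I-Se^{-\ii\theta})^{-1}\big\|^2.
\]
\end{proposition}

\section{Proof of Theorem \ref{main}}
\label{sec:proof}

We first reduce the Gaussian integrals to the two ends of the time interval (Section \ref{sec:QT}). We then find the exponentially large eigenvalues of $W_N$ (Section \ref{sec:eig}) and its cumulant generating function (Section \ref{sec:cgf}). Sections \ref{sec:upper} and \ref{sec:lower} prove part 1 of the theorem, and Section \ref{sec:all} derives parts 2 and 3.

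Until Section \ref{sec:all}, $N\ge3$ runs through a sequence along which $\cK_N\to\cH$, and we write $\Lambda:=\Lambda(\cH)$ and $\cI:=\cI_\cH$. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend neither on $N$ nor on the vectors involved.

Let $\Sigma_N$ be the covariance matrix of $X:=(X_1,\ldots,X_N)$, and let $\sM_N$ be the symmetric matrix with $W_N=\ip{X}{\sM_NX}/2$. Then $\det\Sigma_N=\det\Sigma_o$ and $\|\sM_N\|\le C$. The matrix $\sQ_N(\lambda):=\Sigma_N^{-1}-\lambda\sM_N$ is block tridiagonal, with diagonal $A_\lambda,D_\lambda,\ldots,D_\lambda,B_\lambda$ and subdiagonal blocks $E_\lambda$. We denote its quadratic form by $q_\lambda$, so that
\[
q_0(x)=\ip{x_1}{\Sigma_o^{-1}x_1}+\sum_{n=2}^N\|x_n-Sx_{n-1}\|^2.
\]
The form $q_\lambda$ agrees with $\ell_\lambda$ when $x_N=0$ and, after a shift of indices, with $r_\lambda$ when $x_1=0$.

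Let $m_1,\ldots,m_{Nd}$ be the eigenvalues of $\Sigma_N^{1/2}\sM_N\Sigma_N^{1/2}$, and let $m_1^\pm\ge m_2^\pm\ge\cdots$ be the numbers $(\pm m_l)_+$ in decreasing order. Then $W_N$ has the law of $\frac12\sum_lm_lY_l^2$ with independent standard Gaussian variables $Y_l$. The function $\Psi_N(\lambda):=\ln\Ex[e^{\lambda W_N}]$ is finite exactly on
\[
\Lambda_N:=\{\lambda:\sQ_N(\lambda)\succ0\}=(-1/m_1^-,1/m_1^+),
\]
where
\begin{equation}
\Psi_N(\lambda)=-\frac12\sum_l\ln(1-\lambda m_l)=-\frac12\ln\det\Sigma_o-\frac12\ln\det\sQ_N(\lambda).
\label{Psi}
\end{equation}
For $\eta\in\Lambda_N$, let $\prob_\eta$ have density $e^{\eta W_N-\Psi_N(\eta)}$ with respect to $\prob$. Under $\prob_\eta$, the same representation of $W_N$ holds with $m_l/(1-\eta m_l)$ in place of $m_l$.

\subsection{On quasi-Toeplitz matrices with a singular symbol}
\label{sec:QT}

Call $\lambda$ \textit{regular} if $F_\lambda\succeq0$ and $\det F_\lambda$ does not vanish identically. The origin is regular, since $F_0(\theta)=(I-Se^{-\ii\theta})^\dagger(I-Se^{-\ii\theta})$. If $r_\eta\ge0$, then $F_\eta\succeq0$. To see this, evaluate $r_\eta$ on the real and imaginary parts of $x_n=e^{\ii n\theta}z$, restricted to $-k\le n\le-1$, add the results, divide by $k$, and let $k\uparrow\infty$. It follows that $F_{t\eta}\succeq(1-t)F_0$ for $\eta\in\Lambda$ and $0\le t<1$. Hence every point of $(\lambda_-,\lambda_+)$ is regular.

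Following \cite{ZS}, we eliminate the interior variables by a Schur complement. The next lemma, proved in Appendix \ref{app:schur}, does so without inverting the symbol.

\begin{lemma}
\label{lem:schur}
Let $\lambda$ be regular. Then $\varphi(\lambda)$ is finite and $q_\lambda$ is positive-definite on $\{x:x_1=x_N=0\}$. Let $\mathsf{S}_N$ be the matrix of the form $s_\lambda(a,b):=\min\{q_\lambda(x):x_1=a,\,x_N=b\}$.
\begin{enumerate}
\item We have $\det\sQ_N(\lambda)=e^{-2N\varphi(\lambda)+O(\ln N)}\det\mathsf{S}_N$.
\item The diagonal blocks of $\mathsf{S}_N$ converge to matrices $\cL_\lambda$ and $\cR_\lambda$ that satisfy (\ref{LR}).
\item For all $a,b\in\Rl^d$, $s_\lambda(a,b)\ge\ip{a}{\cL_\lambda a}+\ip{b}{\cR_\lambda b}-Ce^{-cN}\|a\|\|b\|$.
\end{enumerate}
\end{lemma}

By part 2 and \cite[Lemma 2.4]{ZS}, these are the matrices of \cite{ZS} when the symbol is positive-definite. Part 2 also shows that a regular $\lambda$ belongs to $\Lambda$ if and only if
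\begin{equation}
\cR_\lambda\succeq0\qquad\text{and}\qquad\ip{a}{\cL_\lambda a}+\ip{2a+u}{Z_\lambda u}\ge0\quad\text{for all }(a,u)\in\Rl^d\times\cH.
\label{finite}
\end{equation}
The matrix $\cR_\lambda$ may be singular throughout $\Lambda$. Its explosive null vectors, however, lie in $\cK$.

\begin{lemma}
\label{lem:ker}
Let $\eta\in(\lambda_-,\lambda_+)$ be non-zero. If $b\in\cE$ and $\ip{b}{\cR_\eta b}=0$, then $b\in\cK$.
\end{lemma}

\begin{proof}
Choose finitely supported sequences $x^k$ with $x_0^k=b$ and $r_\eta(x^k)\to0$. We can write $\eta=t\eta'$ with $\eta'\in\Lambda$ and $0<t<1$, so $r_\eta\ge(1-t)r_0$. Thus $g_n^k:=x_n^k-Sx_{n-1}^k$ satisfies $\sum_{n\le0}\|g_n^k\|^2=r_0(x^k)\to0$.

Let $\Pi_s$ be the spectral projection of $S$ for the eigenvalues with $|\mu|<1$. Then $\Pi_sx_n^k=\sum_{j\le n}S^{n-j}\Pi_sg_j^k\to0$. On the kernel of $\Pi_s$ the matrix $S$ is invertible, and we can solve the recursion backward from $x_0^k=b$. Together these facts give $x_n^k\to S^nb$ for every $n\le0$.

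Fix a finitely supported $z$. As $r_\eta\ge0$, the Cauchy-Schwarz inequality shows that the associated bilinear form satisfies $r_\eta(x^k,z)\to0$. This expression involves a fixed finite set of coordinates of $x^k$, so its limit is $-\eta\sum_n\ip{v_n(b)}{z_n}$. Hence $v(b)=0$.
\end{proof}

\subsection{The large eigenvalues of $W_N$}
\label{sec:eig}

Let $\Pi$ be the spectral projection of $S$ onto $\cE$. For $b\in\cE$ let $y(b):=(S^{n-N}b)_{n=1}^N$ be the orbit that ends at $b$. Given $x\in(\Rl^d)^N$, put $g_1:=x_1$ and $g_n:=x_n-Sx_{n-1}$ for $n\ge2$. Then $\|g\|^2\le Cq_0(x)$ and
\[
S^{1-N}\Pi x_N=\sum_{k=1}^NS^{1-k}\Pi g_k,\qquad
x_n-S^{n-N}\Pi x_N=\sum_{k\le n}S^{n-k}(I-\Pi)g_k-\sum_{k>n}S^{n-k}\Pi g_k.
\]
Since $S^{-k}\Pi$ decays exponentially and $S^k(I-\Pi)$ grows at most polynomially, we get
\begin{equation}
\|S^{1-N}\Pi x_N\|^2\le Cq_0(x),\qquad\|x-y(\Pi x_N)\|^2\le N^Cq_0(x).
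\label{apriori}
\end{equation}
For the basis of Lemma \ref{lem:basis} and all $\xi\in\Rl^p$ we also have
\begin{equation}
N^{-C}\|\xi\|\le\bigg\|\sum_{i=1}^p\xi_ie^{Nh_i}S^{1-N}b_i\bigg\|\le N^C\|\xi\|.
\label{tame}
\end{equation}
The upper bound follows from property 1 of the basis. It implies the lower bound, because the modulus of the determinant of this map from $\Rl^p$ to $\cE$ is positive and independent of $N$.

\begin{proposition}
\label{prop:eig}
For each fixed $l$, $\ln(1+m_l^\pm)=N\alpha_l^\pm+O(\ln N)$.
\end{proposition}

\begin{proof}
Every $x$ can be written uniquely as $y(b)+z$ with $b=\sum_i\xi_ie^{Nh_i}b_i$ and $z\in\mathcal{Z}_N:=\{z:\Pi z_N=0\}$. We have $q_0(y(b))\le C\|S^{1-N}b\|^2$ and $q_0(z)\le C\|z\|^2$. Together with (\ref{apriori}) and (\ref{tame}), this shows that $q_0(x)$ lies within factors $N^{\pm C}$ of $\|\xi\|^2+\|z\|^2$.

For $n\ge2$ the $n$th block of $\sM_Ny(b)$ is $v_{n-N}(b)$. Its first block, and the tails of $v(b)$ and $\{S^nb\}$ on $n\le1-N$, have norm $O(\|S^{1-N}b\|)$. Therefore
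\[
\ip{x}{\sM_Nx}=\sum_{i,j}P_{ij}e^{N(h_i+h_j)}\xi_i\xi_j+2\sum_ie^{Nh_i}\xi_if_i(z)+O\big(N^C(\|\xi\|^2+\|z\|^2)\big),
\]
where the functionals $f_i(z):=\sum_{n=1}^N\ip{v_{n-N}(b_i)}{z_n}$ are bounded uniformly in $N$.

Let $\mathcal{A}$ be the set of indices of the non-zero rows of $P$, and let $\mathcal{A}_0$ be the set of indices of the zero rows with $b_i\notin\cK$. All other indices have $f_i=0$. For $i\in\mathcal{A}$ let $i'$ be the unique index with $P_{ii'}\ne0$, and put
\[
\tilde\xi_i:=\xi_i+e^{-Nh_i}f_{i'}(z)/P_{ii'}.
\]
This change of variables and its inverse are uniformly bounded. Up to an error of the same order as before, $\ip{x}{\sM_Nx}$ becomes
\begin{equation}
\sum_{i\in\mathcal{A}}P_{ii'}e^{N(h_i+h_{i'})}\tilde\xi_i\tilde\xi_{i'}+2\sum_{i\in\mathcal{A}_0}e^{Nh_i}\xi_if_i(z).
\label{model}
\end{equation}

The Gram matrix of $\{f_i\}_{i\in\mathcal{A}_0}$ on $\mathcal{Z}_N$ converges to that of the functionals $\ip{v(b_i)}{\cdot\,}$ on the space $\mathcal{Z}$ of square-summable sequences $\{z_n\}_{n\le0}$ with $\Pi z_0=0$. The limit is non-singular. Indeed, suppose that a combination $b$ of $\{b_i\}_{i\in\mathcal{A}_0}$ has $v(b)\perp\mathcal{Z}$. Since $P(b,\cdot)=0$, $v(b)$ is also orthogonal to all backward orbits in $\cE$. These orbits and $\mathcal{Z}$ span all square-summable sequences. Thus $b\in\cK$, and $b=0$ by property 2 of the basis.

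For large $N$ we may therefore replace $z$ by the numbers $f_i(z)$, $i\in\mathcal{A}_0$, together with the orthogonal projection of $z$ onto their common kernel in $\mathcal{Z}_N$. Norms change by bounded factors only. In the resulting coordinates, (\ref{model}) is a direct sum of blocks of size at most two. Its non-zero eigenvalues are the numbers $\pm e^{N\alpha_l^\pm}$ with $\alpha_l^\pm>0$, up to positive constant factors. The form $\ip{x}{\sM_Nx}$ differs from it by a form of norm at most $N^C$, and $q_0$ lies within factors $N^{\pm C}$ of the squared Euclidean norm. The min-max principle for $\ip{x}{\sM_Nx}/q_0(x)$ gives the claim.
\end{proof}

\subsection{The cumulant generating function of $W_N$}
\label{sec:cgf}

Define $\psi:=\varphi+h-\kappa$ on $\Lambda$ and $\psi:=+\infty$ elsewhere. The function $\psi$ is convex by concavity of $\ln\det$, and lower semicontinuous by Fatou's lemma. It is finite on $(\lambda_-,\lambda_+)$, and $\psi(0)=-\kappa$. On $\Rl$, $\cI$ is its Fenchel-Legendre transform $\psi^*$. In particular,
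\begin{equation}
\inf_{\Rl}\cI=\kappa\ge\kappa_\pm.
\label{inf}
\end{equation}
Also, $\cI(w)\to+\infty$ as $w\to\pm\infty$ if $\lambda_\pm\ne0$. Hence $\cI$ is non-negative and lower semicontinuous on $\Rb$.

\begin{proposition}
\label{prop:cgf}
If $\lambda\notin\Lambda$, then $\Psi_N(\lambda)=+\infty$ for all large $N$. If $\lambda\in(\lambda_-,\lambda_+)$ is non-zero, then $\Psi_N(\lambda)=N\psi(\lambda)+O(\ln N)$. Consequently, $1/m_1^\pm\to|\lambda_\pm|$.
\end{proposition}

\begin{proof}
Let $u\in\cK_N$ and $y:=(S^{n-1}u)_{n=1}^N$. The definition of $\cK$ gives $\sQ_N(\lambda)y=(Z_\lambda u,0,\ldots,0)$. So, for all $z\in(\Rl^d)^N$,
\begin{equation}
q_\lambda(z+y)=q_\lambda(z)+\ip{2z_1+u}{Z_\lambda u}.
\label{key}
\end{equation}
Suppose that $\sQ_N(\lambda)\succ0$ for infinitely many $N$. Vectors supported near the final time show that $r_\lambda\ge0$. In (\ref{key}), take for $z$ a fixed finitely supported sequence, and let $u\in\cK_N$ converge to a given element of $\cH$. This yields the other constraint in (\ref{Lambda}), and proves the first assertion.

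Now let $\lambda\in(\lambda_-,\lambda_+)$ be non-zero, and write $\lambda=t\eta$ with $\eta\in(\lambda_-,\lambda_+)$ and $0<t<1$. Every $x$ has a unique decomposition $z+y$ as above with $z_N\in\cK^\perp$. Set $a:=z_1$, $b:=z_N$, and $\nu:=\|a\|^2+\|u\|^2$. We apply (\ref{key}), part 3 of Lemma \ref{lem:schur}, and (\ref{finite}), all at $\eta$. Since $\cK_N\to\cH$, there are numbers $\epsilon_N\to0$ such that, for all $x$,
\begin{equation}
q_\eta(x)\ge\ip{b}{\cR_\eta b}-\epsilon_N\nu-Ce^{-cN}\|b\|^2.
\label{est1}
\end{equation}
On the other hand, $u=S^{1-N}\Pi x_N-S^{1-N}\Pi b$ and $a=x_1-u$, while $(I-\Pi)b$ is the last block of $x-y(\Pi x_N)$. Thus (\ref{apriori}) gives
\begin{equation}
q_0(x)\ge c\nu+N^{-C}\|(I-\Pi)b\|^2-Ce^{-cN}\|b\|^2.
\label{est2}
\end{equation}
We have $\cR_\eta\succeq0$, and by Lemma \ref{lem:ker} the form $\ip{b}{\cR_\eta b}+\|(I-\Pi)b\|^2$ is positive-definite on $\cK^\perp$. Hence, for large $N$, all the error terms in (\ref{est1}) and (\ref{est2}) are absorbed in the combination $q_\lambda=tq_\eta+(1-t)q_0$. The triple $(a,b,u)$ depends only on $(x_1,x_N)$, so minimizing over the interior variables yields
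\begin{equation}
N^{-C}\big(\nu+\|b\|^2\big)\le s_\lambda\big(a+u,\,b+S^{N-1}u\big)\le C\big(\nu+\|b\|^2\big).
\label{twosided}
\end{equation}
The upper bound comes from choosing $z_2=\cdots=z_{N-1}=0$ in (\ref{key}).

In particular $\mathsf{S}_N\succ0$, and so $\sQ_N(\lambda)\succ0$. The Jacobian $j_N$ of the map $(a,b,u)\mapsto(a+u,b+S^{N-1}u)$ equals that of $S^{N-1}:\cK_N\to\cK$. By (\ref{tame}), $\ln j_N=N\sum_{b_i\in\cK}h_i+O(\ln N)$. By (\ref{twosided}), $\ln(j_N^2\det\mathsf{S}_N)=O(\ln N)$. Formula (\ref{Psi}) and part 1 of Lemma \ref{lem:schur} now give
\[
\Psi_N(\lambda)=N\varphi(\lambda)+N\sum_{b_i\in\cK}h_i+O(\ln N).
\]
Since $\Lambda_N$ eventually contains $\lambda\ne0$, one of the sequences $m_1^\pm$ is bounded. By Proposition \ref{prop:eig}, one of the two lists then contains only zeros. So $\gamma=0$, and each $i$ with $b_i\notin\cK$ contributes $2h_i$ to the other list. Hence $\kappa=\sum_{b_i\notin\cK}h_i$, which proves the second assertion. The third follows because $\Lambda_N$ is an interval containing 0.
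\end{proof}

When an endpoint of $\Lambda$ is zero, we need tilts that vanish as $N$ grows. The next lemma shows that such tilts see only the exponentially large eigenvalues.

\begin{lemma}
\label{lem:small}
Let $\epsilon_N>0$ satisfy $\epsilon_N\to0$ and $-N^{-1}\ln\epsilon_N\to\tau\in[0,+\infty)$. Then
\[
\frac1N\sum_l\ln(1+\epsilon_Nm_l^\pm)\longrightarrow\sum_l(\alpha_l^\pm-\tau)_+.
\]
\end{lemma}

\begin{proof}
Proposition \ref{prop:eig} handles the terms with $l\le p$, and $\alpha_l^\pm=0$ for $l>p$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of $\Sigma_N$. Since $\|\sM_N\|\le C$, the min-max principle gives $m_l^\pm\le C\sigma_l$.

The $\sigma_l$ are themselves the eigenvalues of the functional with $L=U=R=I$ and $V=0$. For that functional $P$ is positive-definite, so that $\cK=\{0\}$, $\alpha_l^+=2h_l$ for $l\le p$, and $\kappa=h$. Its interval (\ref{Lambda}) contains $(-\infty,0]$. For fixed $\epsilon>0$, Propositions \ref{prop:eig} and \ref{prop:cgf} therefore give
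\[
\frac1N\sum_{l>p}\ln(1+\epsilon\sigma_l)\longrightarrow\frac1{2\pi}\int_0^{2\pi}\ln\det\big[F_0(\theta)+\epsilon I\big]\,d\theta-2h.
\]
The right-hand side tends to $-2\varphi(0)-2h=0$ as $\epsilon\downarrow0$, by monotone convergence. Since $C\epsilon_N\le\epsilon$ eventually, the terms with $l>p$ are negligible.
\end{proof}

Suppose that $\lambda_+=0$. Then $m_1^+\to\infty$ and $N^{-1}\ln m_1^+\to\alpha_1^+$. Note that $\kappa_+=\frac12\sum_l(\alpha_l^--\alpha_1^+)_+$, as both sides vanish if $\gamma<\alpha_1^+$. Put $\eta_N:=1/(2m_1^+)$. The inequality $-\ln(1-t)\le2\ln(1+t)$ on $[0,1/2]$ and Lemma \ref{lem:small} yield
\begin{equation}
\Psi_N(\eta_N)\le\sum_l\ln(1+\eta_Nm_l^+)-\frac12\sum_l\ln(1+\eta_Nm_l^-)=-N\kappa_++o(N).
\label{smalltilt}
\end{equation}

\subsection{The upper large deviation bound}
\label{sec:upper}

For $\delta>0$ let $\mathcal{O}_\delta(w)$ be $(w-\delta,w+\delta)$ if $w\in\Rl$, $(1/\delta,+\infty]$ if $w=+\infty$, and $[-\infty,-1/\delta)$ if $w=-\infty$. Closed subsets of $\Rb$ are compact, so it suffices to show that for each $w\in\Rb$
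\begin{equation}
\lim_{\delta\downarrow0}\limsup_{N\uparrow\infty}\frac1N\ln\prob\big[W_N/N\in\mathcal{O}_\delta(w)\big]\le-\cI(w).
\label{upper}
\end{equation}
Replacing $W_N$ by $-W_N$ exchanges the labels $+$ and $-$. We may thus omit $w=-\infty$, here and in Section \ref{sec:lower}.

Let $w=+\infty$. If $\lambda_+>0$, use $\prob[W_N>N/\delta]\le e^{-N\lambda/\delta+\Psi_N(\lambda)}$ with a fixed $\lambda\in(0,\lambda_+)$. If $\lambda_+=0$, use $\prob[W_N>0]\le e^{\Psi_N(\eta_N)}$ and (\ref{smalltilt}).

Let $w\in\Rl$ and $\lambda_-<\lambda_+$. The Chernoff bound and Proposition \ref{prop:cgf} show that the left-hand side of (\ref{upper}) is at most $\psi(\lambda)-w\lambda$ for every non-zero $\lambda\in(\lambda_-,\lambda_+)$. The infimum over these $\lambda$ is $-\cI(w)$, since $\psi$ is convex and lower semicontinuous.

It remains to consider $w\in\Rl$ and $\Lambda=\{0\}$, where $\cI(w)=\kappa$. By symmetry we may assume that $\gamma=\alpha_1^+$, so that $\kappa=\gamma+\kappa_+$. Under $\prob_{\eta_N}$, $W_N$ is distributed as $aY_1^2-a'Y_2^2$ plus an independent variable, with
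\[
a:=m_1^+,\qquad a':=\frac1{2(1/m_1^-+\eta_N)}.
\]
Both numbers are $e^{N\gamma+o(N)}$. The density $\chi$ of $Y_1^2$ belongs to $L^k$ for $1<k<2$, and the density of $aY_1^2$ has $L^k$ norm $a^{-1+1/k}\|\chi\|_k$. Put $\beta:=2-2/k\in(0,1)$. By Young's inequality, the density of $aY_1^2-a'Y_2^2$ has $L^{1/(1-\beta)}$ norm at most $(aa')^{-\beta/2}\|\chi\|_k^2$. H\"older's inequality then gives, for each $M>0$,
\[
\prob\big[|W_N|\le MN\big]\le e^{MN\eta_N+\Psi_N(\eta_N)}\,\prob_{\eta_N}\big[|W_N|\le MN\big]\le e^{MN\eta_N+\Psi_N(\eta_N)}\|\chi\|_k^2\bigg(\frac{2MN}{\sqrt{aa'}}\bigg)^\beta.
\]
By (\ref{smalltilt}) this is at most $e^{-N(\kappa_++\beta\gamma)+o(N)}$. Letting $k\uparrow2$ proves (\ref{upper}).

\subsection{The lower large deviation bound}
\label{sec:lower}

We must show that for all $w\in\Rb$ and $\delta>0$
\begin{equation}
\liminf_{N\uparrow\infty}\frac1N\ln\prob\big[W_N/N\in\mathcal{O}_\delta(w)\big]\ge-\cI(w).
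\label{lower}
\end{equation}
We use a time-dependent change of measure, as in \cite{BD,ZS}. Since the eigenvalues are now unbounded, we need a quantitative version of that argument, which is proved in Appendix \ref{app:local}. Let $|\Lambda_N|\in(0,+\infty]$ be the length of $\Lambda_N$.

\begin{lemma}
\label{lem:local}
For all $N$ and $v\in\Rl$,
\[
\prob\big[|W_N-v|\le1\big]\ge\frac{e^{-\Psi_N^*(v)-C\sqrt{Nd}}}{1+|v|+Nd/|\Lambda_N|},
\]
where $\Psi_N^*$ is the Fenchel-Legendre transform of $\Psi_N$ and $C$ is a universal constant.
\end{lemma}

Let $w\in\Rl$ and $\lambda_-<\lambda_+$. We use the following fact \cite[Theorems 7.17 and 11.34]{RW}. Suppose that proper lower semicontinuous convex functions $\psi_N$ converge on a dense subset of $\Rl$ to a function $\psi$ of the same kind, whose effective domain has non-empty interior. Then $\psi_N^*$ epi-converges to $\psi^*$. In particular, there are $w_N\to w$ with $\psi_N^*(w_N)\to\psi^*(w)$. By Proposition \ref{prop:cgf}, this applies to $\psi_N:=\Psi_N/N$, and $|\Lambda_N|$ stays away from zero. Since $\Psi_N^*(Nw_N)=N\psi_N^*(w_N)$, Lemma \ref{lem:local} with $v=Nw_N$ gives (\ref{lower}).

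Let $w\in\Rl$ and $\Lambda=\{0\}$. Then $\epsilon_N:=|\Lambda_N|=1/m_1^++1/m_1^-$ satisfies the hypotheses of Lemma \ref{lem:small} with $\tau=\gamma$. By (\ref{Psi}),
\[
\Psi_N^*(Nw)\le N|w|\epsilon_N+\frac12\sum_l\ln(1+\epsilon_N|m_l|)=N(\kappa_++\kappa_-)+o(N).
\]
For $v=Nw$ the denominator in Lemma \ref{lem:local} is $e^{N\gamma+o(N)}$. This gives (\ref{lower}), as $\cI(w)=\gamma+\kappa_++\kappa_-$.

Finally let $w=+\infty$, where only the case $\lambda_+=0$ needs a proof. Let $Y_0$ be a further independent standard Gaussian variable. We discard all positive eigenvalues but the largest, and use $\prob[Y_0^2>t]\ge ce^{-t}$ for $t\ge0$:
\[
\prob[W_N>N/\delta]\ge\prob\bigg[m_1^+Y_0^2>\frac{2N}\delta+\sum_lm_l^-Y_l^2\bigg]\ge c\,e^{-2N/(\delta m_1^+)}\prod_l\bigg(1+\frac{2m_l^-}{m_1^+}\bigg)^{-1/2}.
\]
By Lemma \ref{lem:small} the last expression is $e^{-N\kappa_++o(N)}$. This completes the proof of part 1 of Theorem \ref{main}.

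\subsection{The whole sequence of times}
\label{sec:all}

If all limit points $\cH$ give the same interval $\Lambda(\cH)$, they give the same function $\cI_\cH$. Every sequence of times then has a subsequence along which the principle holds with this rate function, so it holds along all times. Conversely, suppose that a weak principle holds. It passes to subsequences, and on $\Rl$ its rate function is unique. So all the functions $\cI_\cH$ agree with it on $\Rl$. The Fenchel-Legendre transform of $\cI_\cH$ is $\psi$, whose effective domain has closure $\Lambda(\cH)$. Hence all these intervals coincide, which proves part 2.

A principle on $\Rl$ forces its rate function to have infimum zero. By (\ref{inf}) this means $\kappa=0$. Then both lists contain only zeros, that is, $\cK=\cE$. Conversely, let $\cK=\cE$. Then $\cK_N=\cE$ for all $N$, $\kappa=\kappa_\pm=0$, and the principle holds on $\Rb$ with $\cI=\cI_\cE$. We claim that $\cI(w)\to\cI(+\infty)$ as $w\to+\infty$. We know this when $\lambda_+>0$. When $\lambda_+=0$, it holds because $\cI$ is non-increasing on $\Rl$ with infimum 0. The same applies at $-\infty$. Thus the infimum of $\cI$ over a closed subset of $\Rl$ is unchanged by taking the closure in $\Rb$, and the principle holds on $\Rl$. These limits also show that the level sets in $\Rl$ are compact exactly when $\lambda_-<0<\lambda_+$. This proves part 3.

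\section{Proof of Theorem \ref{drift}}
\label{sec:drift}

Sufficiency in part 1 is \cite[Theorem 1.1]{ZS}, and sufficiency in part 2 follows from part 3 of Theorem \ref{main}. For necessity take $L=U=R=I$ and $V=0$, so that $\cK=\{0\}$. If $\rho(S)>1$, then $\cK\ne\cE$ and there is no principle on $\Rl$. If $\rho(S)=1$, then $F_0(\theta)$ is singular for some $\theta$. As $F_\lambda=F_0-\lambda I$, we get $\lambda_+=0$, and the level sets are not compact.

We turn to part 3. Suppose that distinct eigenvalues of $S$ on $\cE$ have distinct moduli. They are then real, with distinct squares. So, on $\cE$, the matrix $S^2$ has positive eigenvalues and $S$ is a polynomial in $S^2$. We may assume that $k:=\dim\cK\ge1$. Represent $\cK$ by a decomposable vector $\omega\in\bigwedge^k\cE$. The $k$th exterior power of $S^{-2}$ has positive eigenvalues. By its Jordan decomposition, its $n$th power maps $\omega$ to $n^jt^n(\omega_\infty+o(1))$ for some $j\ge0$, $t>0$, and $\omega_\infty\ne0$. Hence $S^{-2n}\cK$ converges to a subspace $\cH$. This subspace is invariant under $S^2$, and thus under $S$. It follows that $\cK_N\to\cH$ along all times, and Theorem \ref{main} applies.

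Suppose instead that two distinct eigenvalues have modulus $s>1$. Either one of them is not real, or they are $s$ and $-s$. In both cases $\cE$ contains an invariant plane on which $S/s$ is similar to a non-scalar orthogonal matrix. Choose a non-invariant line in this plane. Let $R$ be the orthogonal projection of $\Rl^d$ whose kernel is this line, and put $L:=R-\Sigma_o^{-1}$ and $U=V:=0$. Then $\cK$ is the chosen line. The powers of an orthogonal matrix return arbitrarily close to the identity, so both $\cK$ and $S\cK$ are limit points of $\{\cK_N\}$.

We have $r_\lambda\ge0$ for all $\lambda\le0$. With $a:=x_1+u$, the second form in (\ref{Lambda}) is
\begin{equation}
(1+\lambda)\ip{a}{\Sigma_o^{-1}a}-\lambda\|Ra\|^2+\sum_{n\ge2}\|x_n-Sx_{n-1}\|^2.
\label{counter}
\end{equation}
Taking $x=0$ and $0\ne u\in\cK$ shows that $\Lambda(\cK)$ contains no $\lambda<-1$.

Now consider $S\cK$. The sum in (\ref{counter}) is at least $c\|\Pi x_1\|^2$, because $\Pi x_1=-\sum_{n\ge2}S^{1-n}\Pi(x_n-Sx_{n-1})$. The form $\|R(x_1+u)\|^2+c\|\Pi x_1\|^2$ is positive-definite on $\Rl^d\times S\cK$. Indeed, if it vanishes, then $x_1+u\in\cK$, so $x_1\in\cE$ and $x_1=\Pi x_1=0$, and then $u\in\cK\cap S\cK=\{0\}$. Therefore (\ref{counter}) is non-negative for all $x$ and $u\in S\cK$ when $\lambda$ is slightly smaller than $-1$. So $\Lambda(S\cK)\ne\Lambda(\cK)$, and the principle fails by part 2 of Theorem \ref{main}.

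\section{Proof of Theorem \ref{ep} and Proposition \ref{stat}}
\label{sec:ep}

Let $\sJ$ reverse the order of the $N$ blocks. For $W_N=Ne_N$ we have $\sM_N=\sJ\Sigma_N^{-1}\sJ-\Sigma_N^{-1}$, so that
\begin{equation}
\sQ_N(\lambda)=(1+\lambda)\Sigma_N^{-1}-\lambda\sJ\Sigma_N^{-1}\sJ,\qquad F_\lambda(\theta)=(1+\lambda)F_0(\theta)-\lambda F_0(-\theta).
\label{reverse}
\end{equation}
For $b\in\cE$,
\[
P(b,b)=\lim_{N\uparrow\infty}\big[q_0(\sJ y(b))-q_0(y(b))\big]\ge\ip{b}{\Sigma_o^{-1}b},
\]
since $\sJ y(b)$ starts at $b$ and $q_0(y(b))\to0$. Thus $P$ is positive-definite. This gives $\cK=\{0\}$, $\gamma=\kappa_+=0$, and $\kappa=h$. By Theorem \ref{main} the principle holds on $\Rb$, and it holds on $\Rl$ exactly when $\cE=\{0\}$. Formula (\ref{inf}) gives $\inf_\Rl\cI=h$.

By (\ref{reverse}), $\Lambda_N$ contains $[-1,0]$ and is invariant under $\lambda\mapsto-1-\lambda$. Proposition \ref{prop:cgf} transfers both properties to $\Lambda$. Moreover, $\varphi(-1-\lambda)=\varphi(\lambda)$. Substituting $-1-\lambda$ for $\lambda$ in (\ref{rate}) gives the Gallavotti-Cohen symmetry.

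Inversion reverses the order of positive-definite matrices. Hence, for $\lambda>0$,
\begin{equation}
\sQ_N(\lambda)\succeq0\quad\Longleftrightarrow\quad\lambda\Sigma_N\preceq(1+\lambda)\sJ\Sigma_N\sJ.
\label{inversion}
\end{equation}
The last diagonal block of the right-hand inequality reads $\lambda\,\mathrm{Cov}(X_N)\preceq(1+\lambda)\Sigma_o$. If $\rho(S)\ge1$, then $\mathrm{tr}\,\mathrm{Cov}(X_N)\ge\sum_{k=0}^{N-2}\|S^k\|^2\ge N-1$, so this fails for large $N$. Therefore $\Lambda=[-1,0]$, and Theorem \ref{ep} follows from (\ref{rate}).

Now assume the hypotheses of Proposition \ref{stat}. The chain is stationary with spectral density $F_0^{-1}$. With $\hat x(\theta):=\sum_nx_ne^{-\ii n\theta}$, this gives
\[
\ip{x}{\Sigma_Nx}=\int_0^{2\pi}\hat x(\theta)^\dagger F_0(\theta)^{-1}\hat x(\theta)\,\frac{d\theta}{2\pi},\qquad
\ip{x}{\sJ\Sigma_N\sJ x}=\int_0^{2\pi}\hat x(\theta)^\dagger F_0(-\theta)^{-1}\hat x(\theta)\,\frac{d\theta}{2\pi}.
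\]
Suppose that $F_\lambda\succeq0$ and $\lambda>0$. Inverting in (\ref{reverse}) gives $\lambda F_0(\theta)^{-1}\preceq(1+\lambda)F_0(-\theta)^{-1}$. By (\ref{inversion}), $\sQ_N(\lambda)\succeq0$ for all $N$. The same conclusion is clear for $\lambda\in[-1,0]$, and follows by symmetry for $\lambda<-1$. It implies $\ell_\lambda\ge0$ and $r_\lambda\ge0$, so $\Lambda(\{0\})=\{\lambda:F_\lambda\succeq0\}$. For $\lambda>0$, the condition $F_\lambda\succeq0$ says that $\lambda\|(I-Se^{\ii\theta})z\|^2\le(1+\lambda)\|(I-Se^{-\ii\theta})z\|^2$ for all $\theta$ and $z$, that is, $\lambda\varrho\le1+\lambda$. This gives the endpoints.

Finally, if $F_\lambda(\theta)\succ0$ for all $\theta$, then $\lambda=t\eta$ with $F_\eta\succeq0$ and $0\le t<1$. As $F_0^{-1}$ is bounded, $\sQ_N(\lambda)\succeq(1-t)\Sigma_N^{-1}\succeq cI$ for all $N$. By (\ref{LR}), $\cL_\lambda\succeq cI$ and $\cR_\lambda\succeq cI$.

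\appendix

\section{Proof of Lemma \ref{lem:basis}}
\label{app:basis}

We use the known reduction of a symmetric matrix under triangular congruence (see, e.g., \cite{Szechtman}), keeping track of $\cK$. Choose a complete flag $\{0\}=\mathcal{V}_0\subset\cdots\subset\mathcal{V}_p=\cE$ such that $\mathcal{V}_i$ lies in the spectral subspace for $\ln|\mu|\ge h_i$. Note that $\cK\subseteq\ker P$. Pick $b_i\in\mathcal{V}_i\setminus\mathcal{V}_{i-1}$, in $\cK$ if possible, and otherwise in $\ker P$ if possible. A subspace of dimension $k$ meets exactly $k$ of the sets $\mathcal{V}_i\setminus\mathcal{V}_{i-1}$. So both $\cK$ and $\ker P$ are spanned by basis vectors.

Call the indices with $b_i\notin\ker P$ active. The form $P$ is non-degenerate on the span of the active vectors. Let $i$ be the smallest active index, and let $j\ge i$ be the smallest active index with $P_{ij}\ne0$.

If $j=i$, replace every other active $b_k$ by $b_k-(P_{ki}/P_{ii})b_i$. If $j>i$, then $P_{ii}=0$. In this case first replace $b_j$ by $b_j-P_{jj}b_i/(2P_{ij})$, which makes $P_{jj}$ vanish. Then, using the updated entries, replace every other active $b_k$ by
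\[
b_k-\frac{P_{kj}b_i+P_{ki}b_j}{P_{ij}}.
\]
Since $P_{ki}=0$ for $k<j$, each vector is modified only by vectors of smaller index, and the flag is preserved. The other active vectors are now $P$-orthogonal to $b_i$ and $b_j$, and $P$ is non-degenerate on their span. Declare $i$ and $j$ inactive and repeat. The final basis has all three properties.

\section{Proof of Lemma \ref{lem:schur}}
\label{app:schur}

We use the matrix Fej\'er-Riesz theorem (see \cite{Ephremidze}). A positive-semidefinite matrix trigonometric polynomial of degree at most one, whose determinant is not identically zero, equals $\Theta(e^{-\ii\theta})^\dagger\Theta(e^{-\ii\theta})$, where $\Theta(z)=\Theta_0+\Theta_1z$ is invertible for $|z|<1$. The factor $\Theta$ is unique up to a constant unitary matrix on the left.

Apply this to $F_\lambda$, and set $\Delta:=\Theta_0^\dagger\Theta_0\succ0$ and $T:=-\Theta_0^{-1}\Theta_1$. Then $\rho(T)\le1$. As $F_\lambda$ has real coefficients, $\overline\Theta_0+\overline\Theta_1z$ is another such factor, so uniqueness shows that $\Delta$ and $T$ are real. We have
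\[
F_\lambda(\theta)=(I-T^\top e^{\ii\theta})\,\Delta\,(I-Te^{-\ii\theta}).
\]
Jensen's formula gives $\varphi(\lambda)=-\frac12\ln\det\Delta$. Comparing coefficients gives $E_\lambda=-\Delta T$ and $D_\lambda=\Delta+T^\top\Delta T$. With $\cL_\lambda:=A_\lambda-T^\top\Delta T$, it follows that
\[
q_\lambda(x)=\ip{x_1}{\cL_\lambda x_1}+\sum_{n=2}^N\|\Delta^{1/2}(x_n-Tx_{n-1})\|^2+\ip{x_N}{(B_\lambda-\Delta)x_N}.
\]
In particular, $q_\lambda$ is positive-definite on $\{x:x_1=x_N=0\}$.

The middle sum is the quadratic form of a Gauss-Markov chain with drift $T$ and noise covariance $\Delta^{-1}$. Given its initial value $a$, the value of that chain at time $N$ has mean $T^{N-1}a$ and covariance
\[
\Gamma_N:=\sum_{k=0}^{N-2}T^k\Delta^{-1}(T^\top)^k,\qquad\text{where }\Delta^{-1}\preceq\Gamma_N\preceq N^CI.
\]
Integrating out the interior variables shows that
\begin{equation}
s_\lambda(a,b)=\ip{a}{\cL_\lambda a}+\|\Gamma_N^{-1/2}(b-T^{N-1}a)\|^2+\ip{b}{(B_\lambda-\Delta)b},
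\label{sN}
\end{equation}
and that the interior block of $\sQ_N(\lambda)$ has determinant $(\det\Delta)^{N-1}\det\Gamma_N$. This proves part 1.

As $N$ grows, $s_\lambda(a,0)$ and $s_\lambda(0,b)$ decrease to the two infima in (\ref{LR}), because they are minima over increasing spaces of finitely supported sequences. By (\ref{sN}), the matrices $\Xi_N:=(T^{N-1})^\top\Gamma_N^{-1}T^{N-1}$ therefore decrease to some $\Xi\succeq0$. Moreover,
\[
\frac{\det\Gamma_{N+1}}{\det\Gamma_N}=\det\big(I+\Delta^{-1/2}\Xi_N\Delta^{-1/2}\big)\ge\det\big(I+\Delta^{-1/2}\Xi\Delta^{-1/2}\big).
\]
Since $\det\Gamma_N$ grows at most polynomially, $\Xi=0$. (This is a discrete instance of null controllability with vanishing energy \cite{PZ}.) The matrices $\Gamma_N^{-1}$ decrease to some $\Omega\succeq0$. Part 2 follows with $\cR_\lambda:=B_\lambda-\Delta+\Omega$.

Using $\Gamma_N^{-1}\succeq\Omega$ in (\ref{sN}) gives
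\[
s_\lambda(a,b)\ge\ip{a}{\cL_\lambda a}+\ip{b}{\cR_\lambda b}-2\ip{(T^\top)^{N-1}\Omega b}{a}.
\]
The same inequality gives $\Omega^{1/2}\Gamma_N\Omega^{1/2}\preceq I$ for all $N$, so $(T^\top)^k\Omega\to0$. The vectors $z$ with $(T^\top)^kz\to0$ form an invariant subspace on which $T^\top$ has spectral radius smaller than 1. Hence $\|(T^\top)^{N-1}\Omega\|\le Ce^{-cN}$, which proves part 3.

\section{Proof of Lemma \ref{lem:local}}
\label{app:local}

Put $n:=Nd$. The claim is immediate if $\Psi_N^*(v)=+\infty$ or if all the $m_l$ vanish, so exclude these cases. There is then $\eta\in\Lambda_N$ with $\Psi_N'(\eta)=v$. Indeed, the range of $\Psi_N'$ is $\Rl$ if the $m_l$ take both signs. Otherwise it is one of the two open half-lines with endpoint 0, and $\Psi_N^*=+\infty$ outside it.

Under $\prob_\eta$, $W_N-v$ has the law of $\sum_la_l(Y_l^2-1)$, where
\[
a_l:=\frac{m_l}{2(1-\eta m_l)},\qquad\sum_la_l=v.
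\]
For $m_l\ne0$ we have $|a_l|=1/(2|1/m_l-\eta|)$. One endpoint of $\Lambda_N$ is at distance at least $|\Lambda_N|/2$ from $\eta$. So either all positive $a_l$ or all negative $a_l$ have modulus at most $1/|\Lambda_N|$. Relabel so that $|a_1|$ is maximal. Then
\begin{equation}
0<|a_1|\le|v|+n/|\Lambda_N|.
\label{a1}
\end{equation}

The variable $\zeta:=\sum_{l\ge2}(a_l/a_1)(Y_l^2-1)$ is centered, with $\Ex[\zeta^2]\le2n$ and $\Ex[\zeta^4]\le15\,\Ex[\zeta^2]^2$. The inequalities of H\"older and Cauchy-Schwarz give
\[
\frac{\Ex[\zeta^2]}{15}\le\Ex[|\zeta|]^2=4\,\Ex[(-\zeta)_+]^2\le4\,\Ex[\zeta^2]\,\prob[\zeta\le0].
\]
Thus $\prob[\zeta\le0]\ge1/60$, which also holds if $\zeta=0$. Chebyshev's inequality gives $\prob[\zeta<-16\sqrt n]\le1/128$. Hence $\prob[-16\sqrt n\le\zeta\le0]\ge1/120$.

The density $\chi(t)=(2\pi t)^{-1/2}e^{-t/2}$ of $Y_1^2$ decreases on $(0,+\infty)$. So, on $(-1,1)$, the density of $Y_1^2-1+\zeta$ is at least $\chi(2+16\sqrt n)/120\ge e^{-C\sqrt n}$. Therefore each of the events $\{0\le W_N-v\le1\}$ and $\{-1\le W_N-v\le0\}$ has $\prob_\eta$-probability at least $e^{-C\sqrt n}/(1+|a_1|)$. On one of them $\eta(W_N-v)\le0$, and there
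\[
\frac{d\prob}{d\prob_\eta}=e^{-\Psi_N^*(v)-\eta(W_N-v)}\ge e^{-\Psi_N^*(v)}.
\]
Together with (\ref{a1}), this proves the lemma.

\end{document}
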